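\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\W}{\mathbb W}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\sM}{\mathscr M}
\newcommand{\sI}{\mathscr I}
\newcommand{\dif}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\nor}{|\mspace{-1mu}|\mspace{-1mu}|}
\DeclareMathOperator{\dv}{div}

\begin{document}

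\title[Stochastic Lagrangian paths: a short proof]
{Stochastic Lagrangian paths for Leray solutions: a short proof by Nash's
inequality and Girsanov's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Zhang and Zhao on the SDE
$$
\dif X_t=b(t,X_t)\dif t+\sqrt2\,\dif W_t,
$$
where $b$ and $(\dv b)^-$ lie in uniformly local $L^q_tL^p_x$ spaces with
$p,q\geq2$ and $\frac dp+\frac2q<2$. This class contains the Leray solutions of
the 3D Navier--Stokes equations. The Krylov estimate follows from Nash's
inequality once a killing term is added to the generator. The convergence of the
mollified diffusions and the Markov property follow from Girsanov's theorem and
Scheff\'e's lemma. We use no De Giorgi or Moser iteration, and we solve no PDE
with rough coefficients. The proof also gives convergence in total variation,
and it leaves no exceptional times.
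\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq2$, and let $\mathbf u$ solve the Navier--Stokes equations with unit
viscosity,
$$
\p_t\mathbf u+\mathbf u\cdot\nabla\mathbf u=\Delta\mathbf u-\nabla p,
\qquad \dv\mathbf u=0 .
$$
Constantin and Iyer \cite{CI} showed that a smooth solution can be recovered
from the paths of a Brownian particle carried by the fluid. These paths solve
\begin{equation}\label{SDE}
\dif X_t=b(t,X_t)\dif t+\sqrt2\,\dif W_t,\quad t\geq s,\qquad X_s=x,
\end{equation}
with $b=\mathbf u$, where $W$ is a standard Brownian motion in $\R^d$. Krylov and
R\"ockner \cite{KR} solved \eqref{SDE} for $b\in L^q_tL^p_x$ with
$\frac dp+\frac2q<1$. For a Leray solution in dimension three, however, the
energy inequality gives only $\frac3p+\frac2q=\frac32$, for instance
$p=q=\frac{10}3$.

\medskip

Zhang and Zhao \cite{ZZ} proved that a one-sided bound on the divergence
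compensates for this loss in the whole range $\frac dp+\frac2q<2$. Their proof
has two parts. The first is a maximum estimate for the Kolmogorov equation,
obtained from local energy inequalities, De Giorgi's iteration and a covering
argument. The second is an existence, uniqueness and stability theory for weak
solutions of that equation, by which they identify the finite-dimensional
distributions of the limit process. Our purpose is to replace both parts by
shorter arguments.

De Giorgi's iteration is also the basis of the later extensions to degenerate
noise \cite{Zh} and to kinetic equations \cite{CR}. For local boundedness and
heat kernel bounds with divergence free drifts, see \cite{NU,QX,AD}. Initial laws
with a density, and in particular distributional drifts, are studied in
\cite{Zhao,HZ,GP}. For Leray solutions themselves, Galeati \cite{Ga} obtained
pathwise uniqueness from almost every point, using regularity that a general $b$
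does not have.

\medskip

We use the notion of solution of \cite{ZZ}. Let $\omega_t$ be the coordinate
process on $\mathbb C:=C(\R_+;\R^d)$, and put $\cB_t:=\sigma(\omega_r:r\leq t)$.
The drift $b:\R_+\times\R^d\to\R^d$ is Borel, and we extend it by zero to $t<0$.

\begin{definition}
A probability measure $\PP$ on $\mathbb C$ is a \emph{martingale solution} of
\eqref{SDE}, written $\PP\in\sM^b_{s,x}$, if
\begin{enumerate}[(i)]
\item $\PP(\omega_t=x\text{ for }t\leq s)=1$, and
$\E^\PP\int_s^t|b(r,\omega_r)|\dif r<\infty$ for all $t>s$;
\item for each $\phi\in C^2_c(\R^d)$, the process
$\phi(\omega_t)-\int_s^t(\Delta\phi+b\cdot\nabla\phi)(r,\omega_r)\dif r$,
$t\geq s$, is a $\cB_t$-martingale under $\PP$.
\end{enumerate}
\end{definition}

By L\'evy's characterization, $\omega$ is then a weak solution of \eqref{SDE}
under $\PP$. Below, $\nor\cdot\nor_{\alpha,p;q}$ is the uniformly local
$L^q_tH^{\alpha,p}_x$ norm defined in \eqref{norm}, and the index $\alpha$ is
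omitted when it is zero. Put
$$
\theta(\alpha,p,q):=1-\frac\alpha2-\frac d{2p}-\frac1q,\qquad
\sI_d:=\big\{(\alpha,p,q)\in[0,1]\times(1,\infty)^2:\theta(\alpha,p,q)>0\big\}.
$$
Thus $\sI_d$ is the range $\frac dp+\frac2q<2-\alpha$. We prove the following
form of \cite[Theorem 1.1]{ZZ}.

\begin{theorem}\label{main}
Let $p_i,q_i\in[2,\infty)$ satisfy $\frac d{p_i}+\frac2{q_i}<2$, $i=1,2$. Assume
that $-\dv b\leq\Theta$ in the sense of distributions for a function
$\Theta\geq0$, for example $\Theta=(\dv b)^-$, and that
\begin{equation}\label{H}
\kappa:=\nor b\nor_{p_1;q_1}+\nor\Theta\nor_{p_2;q_2}<\infty .
\end{equation}
Then for every $(s,x)\in\R_+\times\R^d$ there is $\PP_{s,x}\in\sM^b_{s,x}$ such
that for all $(\alpha,p,q)\in\sI_d$, $s\leq t_0<t_1\leq t_0+1$ and
$f\in C^\infty_b(\R^{d+1})$,
\begin{equation}\label{Kry}
\E^{\PP_{s,x}}\left(\int_{t_0}^{t_1}f(t,\omega_t)\dif t\,\Big|\,\cB_{t_0}\right)
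\leq C(t_1-t_0)^{\theta(\alpha,p,q)}\nor f\nor_{-\alpha,p;q},
\end{equation}
where $C=C(d,\kappa,p_i,q_i,\alpha,p,q)$. Moreover, there is a Borel set
$\cN\subset\R_+\times\R^d$, all of whose sections $\cN_s:=\{x:(s,x)\in\cN\}$ are
Lebesgue null, such that the following hold.
\begin{enumerate}[(i)]
\item {\rm(Weak uniqueness)} Let $\rho\in C_c^\infty(B_1)$ have integral one, and
set $\rho_n:=n^d\rho(n\,\cdot)$ and $b_n(t,\cdot):=b(t,\cdot)*\rho_n$. Then
$\sM^{b_n}_{s,x}$ has exactly one element $\PP^n_{s,x}$. If $(s,x)\notin\cN$,
then $\PP^n_{s,x}\to\PP_{s,x}$ in total variation on every $\cB_T$, and hence
weakly.
\item {\rm(Markov property)} For $(s,x)\notin\cN$, all $s\leq t_0<t_1$ and all
bounded Borel $f$,
$$
\E^{\PP_{s,x}}\big(f(\omega_{t_1})\,|\,\cB_{t_0}\big)
=\E^{\PP_{t_0,\omega_{t_0}}}f(\omega_{t_1}),\qquad\PP_{s,x}\text{-a.s.}
$$
\item {\rm($L^p$-semigroup)} Put $\cT_{s,t}f(x):=\E^{\PP_{s,x}}f(\omega_t)$. For
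each $T>0$ there is $C>0$ such that
$$
\|\cT_{s,t}f\|_p\leq C\|f\|_p,\qquad
0\leq s<t\leq T,\quad p\in[1,\infty],\quad f\in L^p(\R^d).
$$
\end{enumerate}
\end{theorem}

\begin{remark}
For a Leray solution in dimension three, take $\Theta=0$ and
$p_1=q_1=\frac{10}3$.
\end{remark}

\begin{remark}
The theorem is somewhat stronger than that of \cite{ZZ}. There the convergence
in (i) is weak, the set $\cN$ may depend on $\rho$, and (ii) and (iii) are stated
for almost all times. We shall also see that, for $(s,x)\notin\cN$, the measure
$\PP_{s,x}$ is equivalent to the law of $x+\sqrt2(W_\cdot-W_s)$ on every $\cB_T$.
This cannot be expected at every starting point, see \cite{FZ}. As in \cite{ZZ},
weak uniqueness refers to the limit of the approximations, and not to the whole
set $\sM^b_{s,x}$; see \cite{LR} for non-uniqueness in law.
\end{remark}

\begin{remark}
Our route also avoids two steps of the April 2019 arXiv version of \cite{ZZ}
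that seem to need further argument. In Theorem 2.4 there, almost everywhere
convergence of a whole sequence is deduced from that of subsequences, which gives
only local convergence in measure. In Lemma 3.2 there, Khasminskii's estimate is
applied to the inverse flow, whose drift $-b_n$ would call for a bound on
$(\dv b)^+$.
\end{remark}

The proof rests on two observations. The first is that if the diffusion is killed
at a rate $V\geq1+|b|+(\dv b)^-$, then it satisfies \eqref{Kry} with a constant
that does not depend on $b$ or $V$ at all. The term $(\dv b)^-$ gives the right
sign in the energy identity. The term $1+|b|$ pays for an exponential weight,
which turns global norms into local ones. By \eqref{H}, $V$ is itself an
admissible source, so the killing can be removed on a short time interval. The
second observation is that $b$ is locally square integrable. Hence the Girsanov
density of \eqref{SDE} is defined for almost every starting point, and everything
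reduces to checking that its mean is one.

The ingredients have a history. The decay estimate is Nash's argument \cite{Na};
see \cite{Bl} for operators with a potential, and \cite{QX} for its use with
divergence free supercritical drifts. The exponential weight is Davies' device
\cite{Da}. The closest precedent that we know for Section \ref{sec2} is the work
of Kinzebulatov and Semenov \cite{KS} on form-bounded drifts. They add the bad
part of the divergence as a potential, apply Moser's iteration, and remove the
potential by Duhamel's formula. Our change is to put $|b|$ into the potential as
well, after which no estimate of the drift term is needed. Girsanov's theorem
under a finite energy condition is a classical tool for singular diffusions, see
\cite{CL,Ca}.

\medskip

Section \ref{sec2} contains the maximum estimate, and Section \ref{sec3} the
proof of Theorem \ref{main}. The Appendix recalls the form of Girsanov's theorem
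that we need. No result of \cite{ZZ} is used. Our conventions are as follows.
\begin{itemize}
\item $r'$ is the conjugate exponent of $r$, $B_R:=\{x\in\R^d:|x|<R\}$, and
$\langle f,g\rangle:=\int_{\R^d}fg$.
\item $C_b^\infty$ denotes the smooth functions that are bounded together with
all their derivatives.
\item The constant $C$ may change from line to line.
\end{itemize}

\section{Maximum principle for parabolic equations by Nash's method}\label{sec2}

We begin with notation and the classical facts to be used.
\begin{itemize}
\item The norm of the Bessel potential space $H^{\alpha,p}$ is
$\|h\|_{\alpha,p}:=\|(I-\Delta)^{\alpha/2}h\|_p$, and $\|f\|_{\alpha,p;q}$ is the
norm of $L^q(\R;H^{\alpha,p})$.

\item Fix $\chi\in C_c^\infty(\R^{d+1};[0,1])$ equal to $1$ near the origin.
Constants may depend on $\chi$. Define
\begin{equation}\label{norm}
\nor f\nor_{\alpha,p;q}:=\sup_{\zeta\in\R^{d+1}}
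\|f\,\chi(\cdot-\zeta)\|_{\alpha,p;q}.
\end{equation}
This norm is translation invariant. By Minkowski's inequality,
$\nor f*\varrho\nor_{p;q}\leq\|\varrho\|_1\nor f\nor_{p;q}$, whether the
convolution is in $x$ or in $(t,x)$.

\item Nash's inequality \cite{Na} reads
$\|h\|_2^{2+4/d}\leq C\|\nabla h\|_2^2\|h\|_1^{4/d}$.

\item Let $1<\ell,m<\infty$, $\alpha\in[0,1]$ and
$\frac1r=\frac\alpha\ell+\frac{1-\alpha}m$. Then $H^{\alpha,r}$ is the complex
interpolation space of index $\alpha$ between $L^m$ and $H^{1,\ell}=W^{1,\ell}$
\cite[Theorems 6.2.3 and 6.4.5]{BL}. In particular,
\begin{equation}\label{interp}
\|h\|_{\alpha,r}\leq C\big(\|h\|_\ell+\|\nabla h\|_\ell\big)^\alpha
\|h\|_m^{1-\alpha}.
\end{equation}

\item For a vector field $a$ and a function $c$ in $C_b^\infty(\R^{d+1})$, put
$$
L_{a,c}:=\Delta+a\cdot\nabla-c,\qquad\text{so that}\qquad
L_{a,c}^*=L_{-a,\,c+\dv a}.
$$
We call $(a,c)$ \emph{absorbing} if $c\geq0$ and $c+\dv a\geq0$, that is, if
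$c\geq(\dv a)^-$. This property is preserved by taking adjoints and by reversing
time.

\item All equations have smooth data. For $f$ and $u(0)$ in $C_b^\infty$, the
equation
\begin{equation}\label{PDE}
\p_tu=L_{a,c}u+f
\end{equation}
has a unique solution in $C_b^\infty([0,\delta]\times\R^d)$ for each $\delta>0$
\cite{Fr}. When $f=0$, the equation preserves nonnegativity, and data in
$C^\infty_c$ give solutions that are rapidly decreasing in $x$ with all
derivatives. If also $c\geq0$, then $\|u(t)\|_\infty\leq\|u(0)\|_\infty$.

\item Let $u$ solve \eqref{PDE} on $[0,\delta]$. The \emph{dual solution} with
datum $\varphi\in C_c^\infty(\R^d)$ is the solution of
$\p_tv=L_{a,c}^*(\delta-t)v$, $v(0)=\varphi$. Integration by parts gives
\begin{equation}\label{dual}
\frac{\dif}{\dif t}\langle u(t),v(\delta-t)\rangle
=\langle f(t),v(\delta-t)\rangle .
\end{equation}
\end{itemize}

\subsection{Localization estimate}
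For $x\in\R^d$ define
$$
\psi_x(y):=\frac{\sqrt{1+|y-x|^2}}{d+1},\qquad \eta_x:=\e^{-\psi_x}.
$$
Since $|\nabla\psi_x|\leq\frac1{d+1}$ and $0\leq\Delta\psi_x\leq\frac d{d+1}$, we
have
\begin{equation}\label{psi}
|\nabla\psi_x|\leq1,\qquad\Delta\psi_x\geq0,\qquad
\Delta\psi_x+|\nabla\psi_x|^2\leq1,\qquad\eta_x(x)\geq\tfrac12 .
\end{equation}

\begin{lemma}\label{weight}
For $(\alpha,p,q)\in\sI_d$ there is $C>0$ such that for all $x\in\R^d$,
$\delta\in(0,1]$ and $f\in C_b^\infty$,
$$
\|\eta_xf\one_{[0,\delta]}\|_{-\alpha,p;q}\leq C\nor f\nor_{-\alpha,p;q}.
$$
\end{lemma}

\begin{proof}
Multiplication by $g\in C_b^1(\R^d)$ has norm at most $C\|g\|_{C^1}$ on $L^{p'}$
and on $W^{1,p'}$. By interpolation and duality, the same holds on
$H^{-\alpha,p}$. Choose a lattice $\Lambda\subset\R^{d+1}$ and a smooth partition
of unity $\phi_\zeta=\phi(\cdot-\zeta)$, $\zeta\in\Lambda$, with $\phi$ supported
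in $\{\chi=1\}$. Then $\eta_xf=\sum_\zeta(\eta_x\phi_\zeta)\,f\chi(\cdot-\zeta)$,
and so
$$
\|\eta_xf\one_{[0,\delta]}\|_{-\alpha,p;q}\leq C\nor f\nor_{-\alpha,p;q}
\sum_{\zeta\in\Lambda}\ \sup_{0\leq t\leq1}\|\eta_x\phi_\zeta(t,\cdot)\|_{C^1}.
$$
The sum is bounded uniformly in $x$, because $\eta_x$ and $\nabla\eta_x$ decay
exponentially away from $x$.
\end{proof}

\subsection{Energy estimate}
The constants in the next two lemmas do not depend on $a$ or $c$.

\begin{lemma}\label{nash}
Let $(a,c)$ be absorbing, and let $w$ solve $\p_tw=L_{a,c}w$, where
$0\leq w(0)\in C^\infty_c$ has integral one. Then for $t>0$, $m\in[1,\infty]$ and
$\ell\in(1,2]$,
\begin{equation}\label{decay}
\|w(t)\|_m\leq C\,t^{-\frac d{2m'}},\qquad
\left(\int_t^\infty\|\nabla w(r)\|_\ell^2\,\dif r\right)^{1/2}
\leq C\,t^{-\frac d{2\ell'}},
\end{equation}
where $C=C(d,\ell)$.
\end{lemma}

\begin{proof}
We have $w\geq0$ and $\frac{\dif}{\dif t}\int w=-\int(c+\dv a)w\leq0$, so
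$\|w(t)\|_1\leq1$. Multiply the equation by $(w+\eps)^{\ell-1}$, integrate by
parts and let $\eps\downarrow0$. This gives
$$
\frac1\ell\frac{\dif}{\dif t}\int w^\ell
+(\ell-1)\int_{\{w>0\}}w^{\ell-2}|\nabla w|^2
=-\int\Big(c+\frac{\dv a}\ell\Big)w^\ell\leq0 .
$$
By H\"older's inequality,
$\|\nabla w\|_\ell^2\leq\|w\|_\ell^{2-\ell}\int_{\{w>0\}}w^{\ell-2}|\nabla w|^2$.
Therefore
\begin{equation}\label{energy}
\frac{\dif}{\dif t}\|w\|_\ell^2+2(\ell-1)\|\nabla w\|_\ell^2\leq0 .
\end{equation}
For $\ell=2$, Nash's inequality turns \eqref{energy} into
$y'\leq-C^{-1}y^{1+2/d}$, where $y=\|w\|_2^2$. Hence $\|w(t)\|_2\leq Ct^{-d/4}$.

Now let $0\leq\varphi\in C^\infty_c$ have integral one, and let $v$ be the dual
solution on $[0,t]$ with datum $\varphi$. Its coefficients are absorbing, so the
same $L^2$ bound holds for $v$. By \eqref{dual},
$$
\langle w(t),\varphi\rangle=\langle w(t/2),v(t/2)\rangle\leq Ct^{-d/2}.
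$$
Thus $\|w(t)\|_\infty\leq Ct^{-d/2}$. Together with $\|w(t)\|_1\leq1$, this gives
the first bound in \eqref{decay}. The second follows by integrating
\eqref{energy} over $(t,\infty)$.
\end{proof}

\subsection{Maximum principle}

\begin{lemma}\label{killed}
Let $(a,c)$ be absorbing, $(\alpha,p,q)\in\sI_d$ and $\delta\in(0,1]$. If $u$
solves \eqref{PDE} with $u(0)=0$, then
$$
\|u(\delta)\|_\infty\leq C\delta^{\theta(\alpha,p,q)}
\|f\one_{[0,\delta]}\|_{-\alpha,p;q},\qquad C=C(d,\alpha,p,q).
$$
\end{lemma}

\begin{proof}
Write $\theta=\theta(\alpha,p,q)$. Let $0\leq\varphi\in C_c^\infty$ have integral
one, and let $v$ be the dual solution with datum $\varphi$. By \eqref{dual},
$$
|\langle u(\delta),\varphi\rangle|\leq
\|f\one_{[0,\delta]}\|_{-\alpha,p;q}\,\|v\one_{[0,\delta]}\|_{\alpha,p';q'} .
$$
It suffices to bound the last factor by $C\delta^\theta$. Define $\ell$ and $m$
by
$$
\ell'=(2-\alpha)p,\qquad m'=\tfrac12(2-\alpha)p,\qquad\text{so that}\qquad
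\frac\alpha{\ell'}+\frac{1-\alpha}{m'}=\frac1p .
$$
From $\theta>0$ we get $(2-\alpha)p>d\geq2$ and $\frac1{q'}>\frac\alpha2$. In
particular $1<\ell<2$ and $1<m<\infty$, and \eqref{interp} holds with $r=p'$. For
$0<\tau\leq\frac12$, we apply \eqref{interp}, then H\"older's inequality in time,
and then Lemma \ref{nash} to $v$:
\begin{align*}
\|v\one_{[\tau,2\tau]}\|_{\alpha,p';q'}
&\leq C\tau^{\frac1{q'}-\frac\alpha2}
\left(\int_\tau^{2\tau}\big(\|v\|_\ell^2+\|\nabla v\|_\ell^2\big)\dif t
\right)^{\alpha/2}\sup_{t\geq\tau}\|v(t)\|_m^{1-\alpha}\\
&\leq C\tau^{\frac1{q'}-\frac\alpha2-\frac{\alpha d}{2\ell'}
-\frac{(1-\alpha)d}{2m'}}=C\tau^\theta .
\end{align*}
Summing over $\tau=2^{-j}\delta$, $j\geq1$, gives the claim.
\end{proof}

We now add the killing term and remove it again.

\begin{theorem}\label{max}
Let $a,c,V_1,V_2\in C_b^\infty(\R^{d+1})$ and $(0,p_i,q_i)\in\sI_d$, $i=1,2$.
Suppose that
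\begin{equation}\label{dom}
c+V_1+V_2\geq1+|a|+(\dv a)^-,\qquad\nor V_i\nor_{p_i;q_i}\leq K,\quad i=1,2.
\end{equation}
Let $(\alpha,p,q)\in\sI_d$, $\delta\in(0,1]$ and $f\in C_b^\infty(\R^{d+1})$.
Then every solution of \eqref{PDE} satisfies
\begin{equation}\label{maxest}
\|u\|_{L^\infty([0,\delta]\times\R^d)}\leq
C\big(\|u(0)\|_\infty+\delta^{\theta(\alpha,p,q)}\nor f\nor_{-\alpha,p;q}\big),
\end{equation}
where $C=C(d,K,p_i,q_i,\alpha,p,q)$.
\end{theorem}

\begin{proof}
Let $M$ be the left side of \eqref{maxest}, which is finite. Write
$\theta=\theta(\alpha,p,q)$ and $\theta_i=\theta(0,p_i,q_i)$. Fix $x\in\R^d$. The
function $U:=\eta_xu$ solves
$$
\p_tU=L_{\tilde a,\tilde c}\,U+\eta_xf+\eta_xV_1u+\eta_xV_2u,
$$
where
$$
\tilde a:=a+2\nabla\psi_x,\qquad
\tilde c:=c+V_1+V_2-\Delta\psi_x-|\nabla\psi_x|^2-a\cdot\nabla\psi_x .
$$
By \eqref{psi} and \eqref{dom}, $\tilde c\geq(\dv a)^-\geq(\dv\tilde a)^-$. Hence
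$(\tilde a,\tilde c)$ is absorbing.

By linearity, $U$ is a sum of four solutions: one with datum $U(0)$ and no
source, and one with zero datum for each of the three sources. The first is
bounded by $\|u(0)\|_\infty$, since $\tilde c\geq0$. To the others we apply
Lemmas \ref{killed} and \ref{weight}, using $|\eta_xV_iu|\leq M\eta_x|V_i|$. For
$t\leq\delta$ we obtain
$$
\tfrac12|u(t,x)|\leq|U(t,x)|\leq\|u(0)\|_\infty
+C\delta^\theta\nor f\nor_{-\alpha,p;q}
+C_0K(\delta^{\theta_1}+\delta^{\theta_2})M,
$$
with $C_0=C_0(d,p_i,q_i)$. Choose $\delta_0\in(0,1]$ such that
$C_0K(\delta_0^{\theta_1}+\delta_0^{\theta_2})\leq\frac14$. If
$\delta\leq\delta_0$, taking the supremum over $(t,x)$ gives \eqref{maxest}.
Otherwise, apply this case successively on at most $\lceil1/\delta_0\rceil$
subintervals of $[0,\delta]$.
\end{proof}

Since the time reflection of $\chi$ is again an admissible cutoff, Theorem
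\ref{max} also applies to backward equations, on any time interval of length at
most one.

\section{Proof of Theorem \ref{main}}\label{sec3}

From now on we assume \eqref{H}. Let $\varrho\geq0$ be a smooth function with
integral one, supported in the unit ball of $\R^{d+1}$, and put
$\varrho_k:=k^{d+1}\varrho(k\,\cdot)$. We construct the solutions from the
space-time mollifications
$$
b^k:=b*\varrho_k,\qquad V^k_1:=(1+|b|)*\varrho_k,\qquad V_2^k:=\Theta*\varrho_k .
$$
These belong to $C^\infty_b(\R^{d+1})$, and with $K:=\kappa+\nor1\nor_{p_1;q_1}$
we have
\begin{equation}\label{Vk}
V_1^k\geq1+|b^k|,\qquad V_2^k\geq(\dv b^k)^-,\qquad
\nor V_i^k\nor_{p_i;q_i}\leq K .
\end{equation}
Let $\Q^k_{s,x}$ be the law of the solution of \eqref{SDE} with drift $b^k$, and
put $\cT^k_{s,t}f(x):=\E^{\Q^k_{s,x}}f(\omega_t)$. All constants below are
independent of $k$.

\subsection{Existence of martingale solutions}

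\begin{lemma}\label{apriori}
The measures $\Q^k_{s,x}$ satisfy \eqref{Kry}. Moreover, for all Borel $f\geq0$,
\begin{equation}\label{L1}
\|\cT^k_{s,t}f\|_1\leq C_T\|f\|_1,\qquad0\leq s<t\leq T .
\end{equation}
\end{lemma}

\begin{proof}
Let $u$ solve $\p_tu+\Delta u+b^k\cdot\nabla u+f=0$ with $u(t_1)=0$. By It\^o's
formula, the conditional expectation in \eqref{Kry} equals $u(t_0,\omega_{t_0})$.
By \eqref{Vk}, the pair $(a,c)=(b^k,0)$ satisfies \eqref{dom}. So Theorem
\ref{max} gives \eqref{Kry}.

Next let $u$ solve $\p_ru=\Delta u-\dv(b^ku)$ with $u(s)=1$. This is \eqref{PDE}
with $(a,c)=(-b^k,\dv b^k)$ and no source. Condition \eqref{dom} holds again,
because
$$
\dv b^k+V_2^k\geq(\dv b^k)^+=(\dv a)^- .
$$
Applying Theorem \ref{max} on successive unit intervals, we get
$\|u(t)\|_\infty\leq C_T$. For $f\in C_c^\infty(\R^d)$, the dual solution with
datum $f$ is $r\mapsto\cT^k_{t-r,t}f$. Hence \eqref{dual} gives
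$\int\cT^k_{s,t}f=\langle u(t),f\rangle$. This says that the measure
$f\mapsto\int\cT^k_{s,t}f$ has density $u(t)$, and \eqref{L1} follows.
\end{proof}

\begin{lemma}\label{exist}
For every $(s,x)$, the sequence $(\Q^k_{s,x})_k$ is tight. Each limit point $\PP$
belongs to $\sM^b_{s,x}$ and satisfies \eqref{Kry}. Its occupation measure
$h\mapsto\E^\PP\int_s^Th(r,\omega_r)\dif r$ is absolutely continuous for every
$T>s$.
\end{lemma}

\begin{proof}
Let $s\leq t_0<t_1\leq t_0+1$ and $\theta_1=\theta(0,p_1,q_1)$. Write the $j$-th
power of $\int_{t_0}^{t_1}V_1^k(r,\omega_r)\dif r$ as $j!$ times an integral over
ordered times, and apply \eqref{Kry} $j$ times. Since $|b^k|\leq V_1^k$, this
gives
$$
\E^{\Q^k_{s,x}}\left(\int_{t_0}^{t_1}|b^k|(r,\omega_r)\dif r\right)^j
\leq j!\,\big(CK(t_1-t_0)^{\theta_1}\big)^j .
$$
Thus
$\E^{\Q^k_{s,x}}|\omega_{t_1}-\omega_{t_0}|^j\leq C_j(t_1-t_0)^{j\min(\theta_1,1/2)}$
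for all $j$, and Kolmogorov's criterion gives tightness.

Let $\Q^k_{s,x}\to\PP$ along a subsequence. Multiply \eqref{Kry} for $\Q^k_{s,x}$
by a bounded continuous $\cB_{t_0}$-measurable $G\geq0$, take expectations and
pass to the limit. This proves \eqref{Kry} for $\PP$.

Let $\Q$ be $\PP$ or one of the $\Q^k_{s,x}$, and let $\nu$ be its occupation
measure on $[s,T]\times\R^d$. The indicator of an open set $O$ is an increasing
limit of functions in $C_c^\infty$. So \eqref{Kry} with
$(\alpha,p,q)=(0,d+2,d+2)$ gives $\nu(O)\leq C|O|^{1/(d+2)}$, and $\nu$ is
absolutely continuous. Now let $h$ be Borel with $\nor h\nor_{p_1;q_1}<\infty$.
Then $|h|*\varrho_j\to|h|$ almost everywhere, so \eqref{Kry} and Fatou's lemma
yield
\begin{equation}\label{Borel}
\E^\Q\int_s^T|h|(r,\omega_r)\dif r\leq C_T\nor h\nor_{p_1;q_1}.
\end{equation}
In particular $\E^\PP\int_s^T|b|(r,\omega_r)\dif r<\infty$. The initial condition
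passes to the limit, since it defines a closed set of paths.

Finally, fix $\phi\in C_c^2(\R^d)$, $s\leq t_0<t_1$, and $G$ as above. For a
vector field $a$, put
$$
F_a:=G\cdot\left(\phi(\omega_{t_1})-\phi(\omega_{t_0})
-\int_{t_0}^{t_1}(\Delta\phi+a\cdot\nabla\phi)(r,\omega_r)\dif r\right).
$$
By \eqref{Borel}, for every $\Q$ as above,
$$
\E^\Q|F_{b^j}-F_b|\leq\eps_j
:=C\|(b^j-b)\one_{[t_0,t_1]\times\operatorname{supp}\phi}\|_{p_1;q_1},
$$
and $\eps_j\to0$. Each $F_{b^j}$ is bounded and continuous, and
$\E^{\Q^k_{s,x}}F_{b^k}=0$. Hence, along the subsequence,
$$
|\E^\PP F_b|\leq\eps_j+\lim_k\big|\E^{\Q^k_{s,x}}(F_{b^j}-F_{b^k})\big|
\leq2\eps_j .
$$
So $\E^\PP F_b=0$, which is the martingale property.
\end{proof}

For each $(s,x)$, let $\PP_{s,x}$ be any limit point of $(\Q^k_{s,x})_k$. This
proves the first assertion of Theorem \ref{main}.

\subsection{Convergence of $\PP^n_{s,x}$}
Let $\W_{s,x}$ be the law of the solution of \eqref{SDE} with zero drift. For a
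Borel vector field $a$, define
$$
A^a_T:=\int_s^T|a(r,\omega_r)|^2\dif r,\qquad
Z^a_T:=\exp\left(\frac12\int_s^Ta(r,\omega_r)\cdot\dif\omega_r
-\frac14A^a_T\right).
$$
The second quantity is defined $\W_{s,x}$-a.s.\ whenever the first is finite
$\W_{s,x}$-a.s. We use the following classical form of Girsanov's theorem
\cite[Theorem 7.7]{LS}. Its proof is recalled in the Appendix.

\begin{lemma}\label{gir}
Let $\PP\in\sM^a_{s,x}$ and $T>s$. If $A^a_T<\infty$ almost surely under both
$\PP$ and $\W_{s,x}$, then $\PP=Z^a_T\,\W_{s,x}$ on $\cB_T$.
\end{lemma}

We first apply this to $b_n$, which need not be bounded in $x$. It satisfies the
assumptions of Theorem \ref{main} with $\Theta=|b|*|\nabla\rho_n|$ and
$(p_2,q_2)=(p_1,q_1)$. So $\sM^{b_n}_{s,x}$ is not empty, by Lemma \ref{exist}.
For a path that stays in $B_R$ up to time $T$,
$$
A_T^{b_n}\leq\|\rho_n\|_2^2\int_s^T\|b(r)\one_{B_{R+1}}\|_2^2\,\dif r<\infty .
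$$
By Lemma \ref{gir}, $\sM^{b_n}_{s,x}$ therefore has a single element
$\PP^n_{s,x}$. The same lemma applies to $b^k$, and on $\cB_T$ we have
\begin{equation}\label{dens}
\PP^n_{s,x}=Z_T^{b_n}\,\W_{s,x},\qquad\Q^k_{s,x}=Z_T^{b^k}\,\W_{s,x}.
\end{equation}

We now define $\cN$. Put
$$
b^*(t,y):=\sup_k|b^k(t,y)|+\sup_n\,n^d\!\int_{|z-y|<1/n}|b(t,z)|\dif z,\qquad
g(t,y):=\e^{-|y|}\,b^*(t,y)^2 .
$$
Then $|b^k|\leq b^*$ and $|b_n|\leq\|\rho\|_\infty b^*$. By Lebesgue's
differentiation theorem, $b^k\to b$ and $b_n\to b$ almost everywhere. Since
$p_1,q_1\geq2$, we have $\nor b\nor_{2;2}<\infty$. The Hardy--Littlewood maximal
theorem, in $\R^{d+1}$ and in $\R^d$, then gives $\nor b^*\nor_{2;2}<\infty$.
Hence $g\in L^1([0,T]\times\R^d)$ for every $T$. Let
$$
J_T(s,x):=\E^{\W_{s,x}}\int_s^Tg(r,\omega_r)\dif r
+\liminf_{k\to\infty}\E^{\Q^k_{s,x}}\int_s^Tg(r,\omega_r)\dif r,
$$
$$
\cN:=\{(s,x):J_T(s,x)=\infty\text{ for some integer }T>s\}.
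$$
This is a Borel set, and it does not depend on $\rho$. By \eqref{L1} and Fatou's
lemma,
$$
\int_{\R^d}J_T(s,x)\dif x\leq(1+C_T)\|g\|_{L^1([0,T]\times\R^d)}<\infty .
$$
So every section $\cN_s$ is Lebesgue null.

\begin{lemma}\label{TV}
Let $(s,x)\notin\cN$ and $T>s$. Then $\PP_{s,x}=Z_T^b\,\W_{s,x}$ on $\cB_T$, and
both $\Q^k_{s,x}$ and $\PP^n_{s,x}$ converge to $\PP_{s,x}$ in total variation on
$\cB_T$.
\end{lemma}

\begin{proof}
We have $J_T(s,x)<\infty$, since $J_T$ increases with $T$. Paths are bounded on
$[s,T]$, so $\int_s^Tb^*(r,\omega_r)^2\dif r<\infty$, $\W_{s,x}$-a.s. The
occupation measure of $\W_{s,x}$ is absolutely continuous. Dominated convergence
therefore gives, $\W_{s,x}$-a.s.,
$$
A^b_T<\infty,\qquad A_T^{b^k-b}\to0,\qquad A_T^{b_n-b}\to0 .
$$
It follows that $Z_T^{b^k}$ and $Z_T^{b_n}$ converge to $Z_T^b$ in
$\W_{s,x}$-probability.

We claim that $Z^b_T$ has mean one. By the definition of $J_T$ and Lemma
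\ref{exist}, there is a subsequence along which
$\E^{\Q^k_{s,x}}\int_s^Tg(r,\omega_r)\dif r$ is bounded and $\Q^k_{s,x}$
converges to some $\PP\in\sM^b_{s,x}$. The functional
$$
\Phi(\omega):=\int_s^T\e^{-|\omega_r|}\sup_j|b^j(r,\omega_r)|^2\dif r
\leq\int_s^Tg(r,\omega_r)\dif r
$$
is nonnegative, and it is lower semicontinuous by Fatou's lemma. Hence
$\E^\PP\Phi<\infty$. Now $|b|\leq\sup_j|b^j|$ almost everywhere, and the
occupation measure of $\PP$ is absolutely continuous. So $A_T^b<\infty$,
$\PP$-a.s. By Lemma \ref{gir}, $\PP=Z_T^b\,\W_{s,x}$ on $\cB_T$, which proves the
claim.

By Scheff\'e's lemma, probability densities that converge in probability to a
probability density converge in $L^1$. In view of \eqref{dens}, the whole
sequences $\Q^k_{s,x}$ and $\PP^n_{s,x}$ thus converge to $Z_T^b\,\W_{s,x}$ in
total variation on $\cB_T$. In particular, the limit point $\PP_{s,x}$ equals
this measure on $\cB_T$.
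\end{proof}

\subsection{Markov property and $L^p$ estimate}

\begin{proof}[End of the proof of Theorem \ref{main}]
Part (i) is contained in Lemma \ref{TV} and the discussion preceding
\eqref{dens}. That lemma also shows that for bounded Borel $f$ and all $s<t$,
\begin{equation}\label{Tconv}
\cT^k_{s,t}f(x)\to\cT_{s,t}f(x),\qquad x\notin\cN_s .
\end{equation}
In particular, $\cT_{s,t}f$ is Borel outside $\cN_s$.

(ii) Let $(s,x)\notin\cN$, $s\leq t_0<t_1$ and $\Gamma\in\cB_{t_0}$. By the
Markov property of the smooth diffusions,
$$
\E^{\Q^k_{s,x}}\big(\one_\Gamma f(\omega_{t_1})\big)
=\E^{\Q^k_{s,x}}\big(\one_\Gamma\,\cT^k_{t_0,t_1}f(\omega_{t_0})\big).
$$
By Lemma \ref{TV}, replacing $\Q^k_{s,x}$ by $\PP_{s,x}$ on both sides causes an
error that tends to zero. Moreover $\omega_{t_0}\notin\cN_{t_0}$,
$\PP_{s,x}$-a.s. For $t_0=s$ this is the assumption, and for $t_0>s$ it holds
because $\PP_{s,x}\ll\W_{s,x}$ on $\cB_{t_0}$. So \eqref{Tconv} and dominated
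convergence give
$$
\E^{\PP_{s,x}}\big(\one_\Gamma f(\omega_{t_1})\big)
=\E^{\PP_{s,x}}\big(\one_\Gamma\,\cT_{t_0,t_1}f(\omega_{t_0})\big).
$$

(iii) By \eqref{L1}, \eqref{Tconv} and Fatou's lemma,
$\|\cT_{s,t}f\|_1\leq C_T\|f\|_1$ for bounded Borel $f\geq0$. Monotone
convergence removes the boundedness. Jensen's inequality gives
$|\cT_{s,t}f|^p\leq\cT_{s,t}|f|^p$, which settles $p<\infty$. The case $p=\infty$
holds because $\omega_t$ has a density under $\PP_{s,x}$ for $x\notin\cN_s$.
\end{proof}

\section{Appendix: Girsanov's theorem under a finite energy condition}

\begin{proof}[Proof of Lemma \ref{gir}]
Write $A=A^a$. Under $\PP$ we have
$\omega_t=x+\int_s^ta(r,\omega_r)\dif r+\sqrt2\,W_t$, where $W$ is a Brownian
motion with $W_s=0$. Fix $R>0$, and let
$\sigma:=T\wedge\inf\{t\geq s:A_t\geq R\}$. Since $A_T<\infty$, the process $A$
is continuous on $[s,T]$, and so $A_\sigma\leq R$. Put
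$$
D:=\exp\left(-\frac1{\sqrt2}\int_s^\sigma a(r,\omega_r)\cdot\dif W_r
-\frac14A_\sigma\right),\qquad
Y_t:=x+\int_s^{t\wedge\sigma}a(r,\omega_r)\dif r+\sqrt2\,W_t .
$$
By Novikov's criterion and the usual Girsanov theorem, $D\,\PP$ is a probability
measure under which $Y$ has law $\W_{s,x}$. Since $Y=\omega$ on $[s,\sigma]$, the
events $\{A_T(\omega)<R\}$ and $\{A_T(Y)<R\}$ coincide almost surely. On this
event, $Y=\omega$ on $[s,T]$ and $D^{-1}=Z^a_T(Y)$. Hence, for $\Gamma\in\cB_T$,
$$
\PP\big(\Gamma\cap\{A_T<R\}\big)
=\E^{\W_{s,x}}\big(Z_T^a\,\one_{\Gamma\cap\{A_T<R\}}\big).
$$
Letting $R\to\infty$ completes the proof.
\end{proof}

\end{document}
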